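# How Much Homophily Does Occupational Segregation Need? Sharp Thresholds for Markets and Planners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much homophily in job contacts is needed for occupational segregation to be an equilibrium, and how much for it to be efficient. Workers from two equal groups have on average $D$ contacts, of whom $d$ are known when a career is chosen. Homophily is $h$. The set of occupations, the distribution of talent and the technology are arbitrary. Both answers depend on the ratio $a=hD/\sqrt d$. Referrals can sustain segregation if and only if $a>1$, and segregation can raise welfare if and only if $a>1/2$. The "only if" statements hold up to an explicit error that vanishes as $d$ grows, uniformly over all economies. Between the two thresholds the market can segregate too little. For a minority with population share $\pi$, both thresholds have order $\sqrt{\pi\log(1/\pi)}$.

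## 1. Introduction

Job referrals tend to follow lines of race and gender. Since Loury (1977), economists have asked whether such social divisions can keep groups apart in the labor market when no employer discriminates. Buhai and van der Leij (2023), henceforth BL, give a strong answer. In their model any positive homophily makes segregation the only stable outcome and, under a curvature condition, also the social optimum. The model has two occupations, two equal groups and identical workers, who choose a career before knowing any contact. BL leave open what happens with heterogeneous productivity, more occupations or unequal groups, and whether the market could then segregate less than a planner would.

We take up these questions in a model where some contacts are known in advance. A worker learns her talent and meets her early contacts. She then chooses an occupation, meets further contacts, and benefits from those who work in related occupations. Her color shifts her expected number of useful contacts by an amount of order $hD$. The luck of her early encounters shifts it by an amount of order $\sqrt d$. Sorting workers by color means ignoring that luck, so the relevant number is

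$$a=\frac{hD}{\sqrt d}.$$

The timing in BL corresponds to $d=0$, that is, to $a=\infty$.

We find three regimes, up to errors that vanish as $d$ grows.

* If $a\le 1/2$, no economy gains from segregation, and referrals sustain it in none.
* If $1/2<a<1$, referrals still sustain segregation in no economy, but in some economies a planner gains substantially from it.
* If $a>1$, some competitive economies turn an arbitrarily small initial advantage into a permanent gap. Whenever the market segregates appreciably, it does better than integration with the same occupation sizes.

The first two statements hold for any number of occupations and any distribution of talent. Thus both main conclusions of BL fail when homophily is small relative to $\sqrt d/D$, and we identify the exact constants at which they become possible.

Our upper bounds rest on one new inequality, Lemma 4. It says that the value of matching workers to their early contacts is strongly concave in the degree of segregation, with a sharp constant that does not depend on the number of occupations. We prove it by running a fictitious color-blind economy that loses its segregation while preserving the associated gains.

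Several earlier papers are close in subject. Bowles, Loury and Sethi (2014) show, in a model with two skill levels, that group inequality persists only when social segregation is high enough. Their threshold depends on the cost and production functions, whereas ours are the extreme values over a whole class of economies. Kerr and Mandorff (2023) derive ethnic specialization from social interactions. Bolte, Immorlica and Jackson (2020) find that homophily lowers productivity within one occupation by concentrating referrals on few workers. That mechanism differs from the occupational sorting studied here.

We also use ideas from elsewhere. When $d=D$, the condition $a>1$ reads $dh^2>1$, which is the Kesten–Stigum (1966) threshold for broadcasting on trees. Proposition 1 is an economic reading of the known converse (Bleher, Ruiz and Zagrebnov 1995; Evans et al. 2000). Our examples use the linear statistic of Kesten and Stigum, and Jain et al. (2019) show that finitely many symbols suffice to approach their threshold. That a planner doubles a symmetric social interaction is familiar from Brock and Durlauf (2001). The two-step potential in Lemma 3 is modeled on Goles and Olivos (1980). To our knowledge, the welfare threshold, the equilibrium threshold for $d<D$, and the concavity inequality are new.

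Section 2 recalls the evidence and Section 3 sets up the model. Sections 4 and 5 treat equilibrium and welfare, and Section 6 concludes. All proofs are in the Appendix.

## 2. Empirical background

Three observations motivate the model.

First, homophily in referrals is far from complete. In two studies reviewed by BL, 64% and 73% of referrals link people of the same gender. With equal groups these figures correspond to $h=0.28$ and $h=0.46$.

Second, contacts are made both before and after the career choice. BL argue that most useful ties come later, while acknowledging the influence of family and early friends. We leave the proportion $d/D$ free.

Third, group size matters. Kerr and Mandorff (2023) find that smaller and more isolated ethnic groups are more concentrated in particular lines of business.

## 3. A model of occupational choice with early contacts

Each generation is a continuum of workers, half Red ($C=1$) and half Green ($C=-1$). Occupations form a standard Borel space, for instance a finite set or the real line. Events occur in this order:

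1. A worker learns her talent $Z$ and meets her early contacts.
2. She chooses an occupation $X$.
3. She meets her late contacts.
4. She receives her payoff.

Talent is independent of color and of contacts.

### 3.1 Segregation and the contact network

The *state* of a generation is a pair $(\nu,\delta)$ such that group $C$ has occupational distribution $\nu+C\delta$. Thus $\nu$ is the population distribution, and $\delta$ belongs to the set $\mathcal D$ of signed measures with total mass zero and $|\delta|\le\nu$.

The total variation norm $\|\delta\|$ is the Duncan dissimilarity index. The variance ratio index is $\eta=\int(d\delta/d\nu)^2d\nu$, and $\|\delta\|^2\le\eta\le1$.

A worker has a Poisson($D$) number of contacts in the preceding generation. Independently, each is a random member of her own group with probability $(1+h)/2$, and of the other group otherwise. Each is early with probability $d/D$. Here $0\le h\le1$ and $1<d\le D$. Given $C$, the occupations of her early contacts therefore form a Poisson process $N$ with intensity $d(\nu+hC\delta)$.

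### 3.2 Payoffs and equilibrium concept

A worker in occupation $x$ whose contacts hold occupations $y_1,y_2,\dots$ receives

$$w(x)+u(x,Z)+\sum_j b(x,y_j).\tag{1}$$

Here $w$ is the wage, $u$ the return to talent, and $b$ the value of a contact. For signed measures we write $B(x,\alpha)=\int b(x,y)\,\alpha(dy)$ and $B(\alpha',\alpha)=\int B(x,\alpha)\,\alpha'(dx)$.

**Assumption 1.** The value of a contact is symmetric: $b(x,y)=b(y,x)$.

**Assumption 2.** There are functions $\beta,\gamma$ with $|b(x,y)|\le\beta(x)\beta(y)$, $|u(x,z)|\le\beta(x)^2+\gamma(z)$ and $E\gamma(Z)<\infty$. In the states considered, $\beta^2$ and $w$ are $\nu$-integrable.

Assumption 1 holds in particular if only contacts in one's own occupation help. Assumption 2 only ensures that expectations exist.

An *allocation* is a possibly random rule that assigns $X$ on the basis of $(C,Z,N)$, together with a state that the rule reproduces from one generation to the next. It is *integrated* if $\delta=0$. It is an *equilibrium* if $X$ maximizes the expectation of (1) given $(C,Z,N)$, at wages at which firms demand $\nu$.

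Our upper bounds hold for every wage schedule, so labor demand can be left unspecified. In our examples each occupation has a fixed number of positions, and wages adjust to fill them.

### 3.3 Measuring the network effect

Write $\tilde N=N-d(\nu+hC\delta)$. In any allocation the average value of contacts is

$$E\sum_j b(X,y_j)=D\,B(\nu,\nu)+hD\,B(\delta,\delta)+E\,B(X,\tilde N).\tag{2}$$

The second term is the return to segregation. The third is the return to following one's early contacts. Define

$$Q=\sqrt d\,B(\delta,\delta),\qquad V=\sup E\,B(X,N-d\nu),$$

where the supremum is over all couplings of $X\sim\nu$ with a Poisson process $N$ of intensity $d\nu$.

The return to segregation is $aQ$. The number $V\ge0$ is the most that an integrated society can gain by steering workers toward their early contacts. Lemma 2 shows that $|Q|\le2V$. Hence $Q/V$ is a unit-free measure of the segregation that matters for referrals. With two occupations and $b(x,y)=\mathbf 1\{x=y\}$, we have $V\le\sqrt d$ and $Q/V\ge\|\delta\|^2/2$.

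Errors are measured by

$$\varepsilon_d=2(\log d)^{1/2}d^{-1/4}+2d^{-1/2}.$$

Note that $h\le a/\sqrt d$, so $h\le\varepsilon_d/2$ whenever $a\le1$.

## 4. Equilibrium results

### 4.1 When segregation cannot last

If all contacts are early, color tells a worker nothing further about her payoff. This case has an exact answer that needs no assumption on payoffs.

**Proposition 1.** *Let $d=D$. Suppose each generation is assigned to occupations by some rule that uses $(Z,N)$ but not $C$. The rule may change over time. Then from any initial state $\eta_t\le r_t$, where $r_0=1$ and $r_{t+1}=1-e^{-a^2r_t}$. In particular $\eta_t\le a^{2t}$, and $\eta_t\le 2/(t+2)$ if $a=1$.*

At the two homophily levels of Section 2, every such economy loses its segregation when $d\le12$ and $d\le4$, respectively.

If some contacts are late, rational workers do use their color, since it predicts whom they will meet. This is the mechanism of BL, and Proposition 1 does not apply to it. The threshold is nevertheless the same.

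**Proposition 2.** *If $a<1$, then every equilibrium of every economy satisfies*

$$Q\le\frac{8\,\varepsilon_d}{(1-a)^2}\,V.$$

In the two-occupation case above, the squared Duncan index is at most $16\varepsilon_d/(1-a)^2$, whatever the talents and the technology.

### 4.2 When it can

Call an economy a *ladder* if occupations are real numbers, the numbers of positions are fixed, and $b(x,y)=xy$. Contacts on high rungs then make high rungs more attractive.

**Proposition 3.** *Let $a>1$.*

*(i) Some ladder has an equilibrium with $Q\ge(1-a^{-2})V>0$. In it, color accounts for the share $1-a^{-2}$ of the variance of occupations.*

*(ii) There are a ladder with finitely many rungs and a constant $c_0>0$ with the following property. Suppose the Reds' initial distribution first-order dominates the Greens' and differs from it, however slightly. If wages clear the market in each generation, then the dominance lasts forever and the Duncan index is eventually always at least $c_0$.*

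Both parts hold for every $d>1$. The constant $1$ in Propositions 1 and 2 therefore cannot be improved.

## 5. Social welfare

### 5.1 First best

Wages are transfers, so the welfare of an allocation is

$$W=F(\nu)+E\Big[u(X,Z)+\sum_jb(X,y_j)\Big],$$

where $F$ is an arbitrary production function. Let $W^\circ(\nu)$ be the supremum of $W$ over integrated allocations with distribution $\nu$. The planner may choose any allocation and may use color freely. The following is our main result.

**Proposition 4.** *(i) Every allocation in every economy satisfies*

$$W-W^\circ(\nu)\le\big(a-\tfrac12\big)\max\{Q,0\}+(\varepsilon_d+h)V.$$

*In particular, if $a\le1/2$, segregation raises welfare by at most $2\varepsilon_dV$.*

*(ii) If $a>1/2$, some ladder has an allocation with*

$$W-W^\circ(\nu)\ge\frac{(2a-1)^2}{4a}\,V>0 .$$

Segregation earns $aQ$. To produce it, the planner must send some workers away from occupations in which they already know people. Part (i) says that this costs at least $Q/2$, up to the error term, even when all workers have the same talent. Part (ii) says that the constant $1/2$ is exact.

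Now let $1/2<a<1$ and take the ladder of part (ii). By Propositions 2 and 4(i), its equilibria gain only a vanishing fraction of $V$ over integration as $d$ grows. The planner gains a fixed fraction. The market can therefore segregate less than the first best, which answers a question raised by BL.

### 5.2 Second best

BL compare laissez-faire with enforced integration by simulation. When occupation sizes are held fixed, the comparison can be made in general.

**Proposition 5.** *For every $a$, every equilibrium satisfies*

$$W-W^\circ(\nu)\ge\max\big\{-hV,\ \tfrac14Q-(2\varepsilon_d+3h)V\big\}.$$

So when $d$ is large and $h$ is small, an appreciably segregated equilibrium has higher total welfare than every integrated allocation with the same occupation sizes. A policy of integration is then costly. When $a\le1/2$, by contrast, a planner can insist on integration at negligible cost.

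### 5.3 Employment risk

Payoffs in BL are not additive, but our upper bounds carry over. Let there be finitely many occupations. A worker in occupation $k$ with $n_k$ contacts there is employed with probability $s(n_k/D)$. She gets utility $U(w_k)>0$ if employed and zero otherwise. Let $L_k$ be total employment in $k$. The welfare function of BL depends on an allocation only through the vector $L$.

**Corollary 1.** *Suppose $|s'|,|s''|\le M$ on $[0,\infty)$.*

*(i) If $a<1$, every equilibrium satisfies*

$$\sum_k\frac{U(w_k)}{\max_lU(w_l)}\,s'(\nu_k)\,\delta_k^2\le\frac{11M\varepsilon_d}{(1-a)^2}.$$

*(ii) If $a\le1/2$, then for every allocation there is an integrated one with the same $\nu$ and with $\sum_k|L_k-L_k'|\le3M\varepsilon_d\sqrt d/D$.*

For comparison, the direct effect of complete segregation on employment has order $h=a\sqrt d/D$. For fixed $a$, integration reproduces it up to a vanishing fraction.

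### 5.4 Minorities

Finally, let the Greens have population share $\pi<1/2$. Each contact is drawn from the worker's own group with probability $h$, and from the whole population otherwise. Group distributions are again written $\nu+C\delta$, with color coded to have mean zero and variance one. Put

$$a_\pi^2=\frac{2\pi(1-\pi)}{1-2\pi}\log\frac{1-\pi}{\pi}.$$

Then $a_\pi\to1$ as $\pi\to1/2$, and $a_\pi^2\sim2\pi\log(1/\pi)$ as $\pi\to0$.

**Proposition 6.** *(i) Fix $\pi$ and $a<a_\pi/2$. There is a constant $A=A(a,\pi)$ such that, for all large $d$ and in all economies, every allocation has $W-W^\circ(\nu)\le AV\log d/\sqrt d$ and every equilibrium has $Q\le AV\log d/\sqrt d$.*

*(ii) Fix $\kappa>1$ and $\Delta_0<1$. Let $\pi$ be small enough and $a=\kappa a_\pi$. For all large $d$, there is a two-occupation economy that has an equilibrium with Duncan index at least $\Delta_0$. In the same economy complete segregation gives $W-W^\circ(\nu)\ge(\kappa-1)V/2>0$.*

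For a small minority, both thresholds thus lie between $a_\pi/2$ and $(1+o(1))a_\pi$. Homophily too weak to separate men from women can still hold a small ethnic group in an occupational niche.

## 6. Conclusion

Whether referrals can segregate a labor market depends on how homophily compares with the randomness in the contacts that workers already know. With two equal groups, the market needs $hD>\sqrt d$ and the planner needs $hD>\sqrt d/2$. Empirical work on this channel should therefore measure the number and timing of contacts along with their color.

The results have limits. The thresholds are extreme values over a class of economies, and a particular economy may need more homophily. The error $\varepsilon_d$ falls slowly, so the bounds that contain it are informative only for large $d$. Propositions 1, 3 and 4(ii) carry no such error. For small minorities we locate the thresholds only within a factor of about two. The exact constants for unequal groups, and the case of asymmetric $b$, remain open.

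## Appendix: Proofs

**Proof of Proposition 1.** Call a signal $Y$ about $C$ *symmetric* if $E[C|Y]$ has a symmetric law, and call $E(E[C|Y])^2$ its *strength*. The strength of $X$ is $\eta$, and garbling cannot raise strength.

Take two symmetric signals that are independent given $C$. Let their posterior means $x,y$ have laws $\mu,\mu'$. By Bayes' rule, $(x,y)$ has law $(1+xy)\,\mu(dx)\mu'(dy)$, and the joint posterior mean is $z=(x+y)/(1+xy)$. So the pair is symmetric. Since $1/(1+xy)\ge1-xy$ and odd moments vanish,

$$E(1-z^2)=\iint\frac{(1-x^2)(1-y^2)}{1+xy}\,d\mu\,d\mu'\ \ge\ \int(1-x^2)\,d\mu\int(1-y^2)\,d\mu',\tag{3}$$

where $0/0$ is read as $0$.

We show by induction that the occupation in generation $t$ is a garbling of a symmetric signal of strength at most $r_t$. For $t=0$, use $C$ itself. A worker in generation $t+1$ has an occupation that is a garbling of the list of her contacts' signals. As a signal about her own color, each entry is symmetric with strength at most $h^2r_t$. By (3), a list of length $n$ has strength at most $1-(1-h^2r_t)^n$. Averaging over $n\sim\text{Poisson}(d)$ gives $r_{t+1}$.

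The last two bounds follow from $1-e^{-r}\le 2r/(2+r)\le r$. ∎

The remaining upper bounds use four lemmas, in which $\nu$ is fixed. The first changes the intensity of contacts at small cost.

**Lemma 1.** *Let $(C,Z,N,X)$ be jointly distributed with $X\sim\nu$. Let $\zeta\in\mathcal D$ and $g\in[0,1]$. Let $\Lambda,\Lambda'$ be the intensities $d\nu$ and $d(\nu+gC\zeta)$, in either order. Suppose that given $(C,Z)$, $N$ is Poisson with intensity $\Lambda$. Then one can construct $N'$, Poisson with intensity $\Lambda'$ given $(C,Z)$, such that*

$$E\,B(X,N'-\Lambda')\ge E\,B(X,N-\Lambda)-gV.$$

*Proof.* If $\Lambda=d\nu$, keep each point of $N$ with probability $1-g$, and add fresh Poisson points with intensity $gd(\nu+C\zeta)$. Given $(C,Z,N,X)$, the mean of $N'-\Lambda'$ is $(1-g)(N-\Lambda)$. The loss is $g\,E\,B(X,N-d\nu)\le gV$.

If $\Lambda'=d\nu$, add fresh points with intensity $gd(\nu-C\zeta)$, and then keep each point with probability $1/(1+g)$. The conditional mean of $N'-\Lambda'$ is $(N-\Lambda)/(1+g)$. The loss is $g\,E\,B(X,N'-d\nu)\le gV$. ∎

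**Lemma 2.** *For $\zeta,\zeta'\in\mathcal D$, we have $d\,|B(\zeta',\zeta)|\le(1+3d\|\zeta\|)^{1/2}\,V$.*

*Proof.* Assume $\zeta\ne0$. Let $\psi$ be the density of $\zeta$ with respect to $\nu$, and put $m=d\|\zeta\|$. Let $N$ be Poisson with intensity $d\nu$. Give each point $y$ the mark $\operatorname{sgn}\psi(y)$ with probability $|\psi(y)|$, and the mark $0$ otherwise. The sum $S$ of the marks is the difference of two independent Poisson($m/2$) variables.

Put $q=E\operatorname{sgn}(S+1)=-E\operatorname{sgn}(S-1)$. The Mecke formula for Poisson processes gives

$$E|S|=mq,\qquad E\big[\operatorname{sgn}(S)\,B(\zeta',N-d\nu)\big]=dq\,B(\zeta',\zeta).$$

Since $ES^2=m$ and $ES^4=m+3m^2$, Hölder's inequality gives $E|S|\ge m(1+3m)^{-1/2}$. Thus $q\ge(1+3m)^{-1/2}$.

Now draw $X$ from $\nu+\operatorname{sgn}(S)\zeta'$. Then $X\sim\nu$, so $dq\,B(\zeta',\zeta)\le V$. The same holds with $-\zeta'$ in place of $\zeta'$. ∎

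A *plan* is a joint law of $(C,Z,N,X)$ in which $C,Z,N$ are independent, $C$ is a fair sign, $N$ is Poisson with intensity $d\nu$, and $X\sim\nu$. Here $Z$ may be any characteristic. The plan's *value* is $H=E\,B(X,N-d\nu)$. Its *imbalance* is the $\zeta\in\mathcal D$ for which $X$ has law $\nu+C\zeta$ given $C$. The next lemma converts imbalance into value.

**Lemma 3.** *Given a plan with value $H$ and imbalance $\zeta$, there is a plan with the same law of $(X,Z)$ and with value at least*

$$H+\tfrac12\sqrt d\,B(\zeta,\zeta)-\varepsilon_dV.$$

*Proof.* Put $\tau=(\log d)^{1/2}d^{-1/4}\in(0,1)$ and $g=(1-\tau)/\sqrt d$. We construct plans $P_n$ with values $H_n$ and imbalances $\zeta_n$. Let $P_{-1}$ and $P_0$ both be the given plan. For $n\ge0$, obtain $P_{n+1}$ from $P_{n-1}$ in three steps, none of which changes the law of $(X,Z)$.

*Step 1.* In $P_{n-1}$, use Lemma 1 to replace $N$ by a process $N'$ with intensity $d(\nu+gC\zeta_n)$. Since $E[C\,B(X,\zeta_n)]=B(\zeta_{n-1},\zeta_n)$,

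$$R:=E\,B(X,N'-d\nu)\ge H_{n-1}+gd\,B(\zeta_{n-1},\zeta_n)-gV.$$

*Step 2.* Redraw $X$ from its conditional law given $(Z,N')$, without looking at $C$. The law of $(Z,N',X)$ is unchanged, and hence so is $R$. Let $\zeta_{n+1}$ be the new imbalance.

*Step 3.* Use Lemma 1 to return to intensity $d\nu$. This gives a plan $P_{n+1}$ with imbalance $\zeta_{n+1}$ and

$$H_{n+1}\ge R-gd\,B(\zeta_{n+1},\zeta_n)-gV.$$

Define $\Psi_n=H_{n-1}+H_n+gd\,B(\zeta_{n-1},\zeta_n)$. The two inequalities and the symmetry of $B$ give

$$\Psi_{n+1}\ge\Psi_n-2gV.$$

Next, $N'$ in Step 2 is the contact list of a worker with $d$ expected contacts and homophily $g$, when the preceding generation is in state $(\nu,\zeta_n)$. Also $Z$ is independent of $(C,N')$, and the new $X$ depends on $(Z,N')$ only. So the states $(\nu,\zeta_n)$, $n\ge0$, are those of a color-blind economy. Proposition 1 gives $\|\zeta_n\|\le(1-\tau)^n$.

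Take $n=\lceil(\log d)/\tau\rceil$, so that $d\|\zeta_n\|\le1$. By Lemma 2, $gd\,B(\zeta_{n-1},\zeta_n)\le2gV$. Since $\Psi_0=2H+gd\,B(\zeta,\zeta)$,

$$\max\{H_{n-1},H_n\}\ge H+\tfrac12gd\,B(\zeta,\zeta)-(n+1)gV.\tag{4}$$

Here $(n+1)g\le\tau+2d^{-1/2}$. Lemma 2 also gives $\sqrt d\,|B(\zeta,\zeta)|\le2V$, so replacing $gd$ by $\sqrt d$ in (4) costs at most $\tau V$. The total error is at most $\varepsilon_dV$. ∎

Let $\Phi(\zeta)$ be the supremum of $Eu(X,Z)+H$ over plans with imbalance $\zeta$ in which $Z$ is talent. It is finite by Assumption 2. Swapping colors shows that $\Phi(-\zeta)=\Phi(\zeta)$. Redrawing the color independently shows that $\Phi(\zeta)\le\Phi(0)$.

**Lemma 4.** *If $\delta+\zeta$ and $\delta-\zeta$ belong to $\mathcal D$, then*

$$\Phi(\delta)\ge\frac{\Phi(\delta+\zeta)+\Phi(\delta-\zeta)}2+\frac{\sqrt d}2B(\zeta,\zeta)-\varepsilon_dV.$$

*Proof.* Take any two plans with imbalances $\delta\pm\zeta$. Toss a fair sign $\sigma$, independent of $(C,Z,N)$, and assign $X$ by the plan with imbalance $\delta+\sigma\zeta$. Given $(C,\sigma)$, the law of $X$ is $\nu+C\delta+C\sigma\zeta$.

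The sign $C'=C\sigma$ is fair and independent of $(C,Z,N)$. Given $C'$, the law of $X$ is $\nu+C'\zeta$. We therefore have a plan with color $C'$, characteristic $(C,Z)$ and imbalance $\zeta$. Its value is the average of the two original values.

Apply Lemma 3 to this plan. The law of $(X,C,Z)$ is preserved. Hence the result is a plan with imbalance $\delta$ in the original color $C$, and with the same $Eu(X,Z)$. Taking suprema over the two plans completes the proof. ∎

We now relate $\Phi$ to allocations. For an allocation with state $(\nu,\delta)$, put

$$G=E\big[u(X,Z)+B(X,\tilde N)\big]+aQ.$$

By (2), and by Lemma 1 with $g=h$,

$$W-W^\circ(\nu)=G-\Phi(0),\qquad G\le\Phi(\delta)+aQ+hV.\tag{5}$$

Suppose the allocation is an equilibrium, and let $t\in[0,1]$. Hold wages and the preceding generation fixed. Consider any alternative choice $X'$ with law $\nu+tC\delta$ given $C$. Its average payoff is

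$$\int w\,d\nu+D\,B(\nu,\nu)+taQ+E\big[u(X',Z)+B(X',\tilde N)\big].$$

This cannot exceed the average equilibrium payoff $\int w\,d\nu+D\,B(\nu,\nu)+G$. Lemma 1 turns any plan with imbalance $t\delta$ into such an alternative. Thus in equilibrium

$$G\ge\Phi(t\delta)+taQ-hV\qquad(0\le t\le1).\tag{6}$$

**Proof of Proposition 2.** Assume $Q>0$, and put $f(t)=\Phi(t\delta)+t^2Q/2$ on $[-1,1]$. Lemma 4 gives

$$f\Big(\frac{1+t}2\Big)\ge\frac{f(t)+f(1)}2-\varepsilon_dV.$$

Since $f(-1)=f(1)$, induction yields $f(1-\xi)\ge f(1)-2\varepsilon_dV$ for $\xi=1,\frac12,\frac14,\dots$. That is,

$$\Phi((1-\xi)\delta)-\Phi(\delta)\ge\xi(1-\xi/2)Q-2\varepsilon_dV.$$

By (5) and (6), the left side is at most $\xi aQ+2hV$. Hence

$$\xi(1-a-\xi/2)\,Q\le2(\varepsilon_d+h)V.\tag{7}$$

Choose $\xi$ in $((1-a)/2,\,1-a]$. Then $\xi(1-a-\xi/2)\ge\frac38(1-a)^2$. Since $h\le\varepsilon_d/2$, the claim follows. ∎

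The ladders with a continuum of rungs come from the following construction.

**Lemma 5.** *Let $b(x,y)=xy$, $c>0$ and $c^2d<1$. Put $v=1/(1-c^2d)$. The rule*

$$X=C+c\Big(\sum_{y\in N}y-hdC\Big)$$

*reproduces a state in which $\nu$ is symmetric, $E[X|C]=C$ and $EX^2=v$. In this allocation $B(\delta,\delta)=1$, $E\,B(X,\tilde N)=cdv$, and $0<V\le\sqrt d\,v$.*

*Proof.* Let the Reds have a law $\mu$ with mean $1$ and finite variance, and let the Greens have its mirror image. The rule maps $\mu$ to the law of $1+c(\sum_{j\le n}\sigma_jY_j-hd)$. Here $n\sim\text{Poisson}(d)$, $Y_j\sim\mu$, and the $\sigma_j$ are signs with mean $h$, all independent. The new law again has mean $1$, and the Greens again have its mirror image.

If two such laws are coupled through $(Y_j,Y_j')$, the outputs differ in mean square by $c^2d\,E(Y_1-Y_1')^2$. The map is therefore a contraction in the quadratic Wasserstein metric, and it has a fixed point.

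At the fixed point, $\sum_{y\in N}y$ has variance $d\,EX^2$ given $C$. So $EX^2=1+c^2d\,EX^2$, which gives $EX^2=v$ and $E\,B(X,\tilde N)=cdv$. Also $B(\delta,\delta)=(E[CX])^2=1$. Cauchy–Schwarz gives $V\le\sqrt v\sqrt{dv}$. Coupling $X$ monotonically with $\sum_{y\in N}y$ gives $V>0$. ∎

**Proof of Proposition 3.** (i) Take $u=0$ and $c=1/(hD)$ in Lemma 5, so that $c^2d=a^{-2}$. Fix the positions at the resulting $\nu$. The rule becomes $X=cS$, where $S=\sum_{y\in N}y+h(D-d)C$. The expected payoff from occupation $x$ is $w(x)+xS$, so the rule is optimal at wages $w(x)=\text{const}-x^2/(2c)$. Color accounts for the share $1/v=1-a^{-2}$ of the variance, and $Q=\sqrt d\ge V/v$.

(ii) *The economy.* Choose $c$ with $1/(hD)<c<1/\sqrt d$, and note that $c<1$. The rungs are the integers $-K,\dots,K$. Let $u(x,Z)=xZ/c$ with $Z=Z_0+Z_1$, where $Z_0$ is standard normal and $Z_1$ is independent and uniform on $[-\frac12,\frac12]$.

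By Brouwer's theorem there is a symmetric $\nu$ that equals the law of the rung nearest to $Z+c\sum_{y\in N}y$ when $N$ has intensity $d\nu$. It has full support. Fix the positions at $\nu$.

For this $N$, put $S_0=Z_0+c\sum_{y\in N}y$. Given $S_0$, the integer nearest to $S_0+Z_1$ has mean $S_0$ and variance at most $1/4$. Hence $ES_0^2\le1+c^2d\,(ES_0^2+\frac14)$, which bounds $ES_0^2$ independently of $K$. We can thus choose $K$ so large that

$$chD\;P\big(|S_0|<(1-c)K\big)>1.\tag{8}$$

*The dynamics.* Describe a state by $\Delta_k=\delta(\{k,\dots,K\})$ for $-K<k\le K$. The expected payoff from rung $x$ is $w(x)+xS/c$, with score

$$S=Z+c\sum_{y\in N}y+ch(D-d)\,C\sum_l\Delta_l .$$

Market-clearing wages therefore sort workers by score. Let $p_\Delta(t)$ be the probability that a Red's score exceeds $t$. For a Green it is $p_{-\Delta}(t)$. The next state is

$$(T\Delta)_k=\tfrac12\big[p_\Delta(t_k)-p_{-\Delta}(t_k)\big],\quad\text{where}\quad\tfrac12\big[p_\Delta(t_k)+p_{-\Delta}(t_k)\big]=\nu(\{k,\dots,K\}).$$

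The map $T$ is increasing. Indeed, raising $\Delta$ raises $p_\Delta$ and lowers $p_{-\Delta}$. If the cutoff $t_k$ then falls, more Reds pass it. If it rises, fewer Greens do. In both cases $(T\Delta)_k$ rises, because the total passing is fixed. Also, if $\Delta\ge0$ and $\Delta\neq0$, then $p_\Delta>p_{-\Delta}$ everywhere, so every coordinate of $T\Delta$ is positive.

*Instability of integration.* At $\Delta=0$ we have $t_k=k-\frac12$, and the score has density $\phi(t)=P(|S_0-t|<\frac12)>0$. The map $T$ is differentiable there. Moving a cutoff has no first-order effect on $p_\Delta-p_{-\Delta}$, so the Jacobian is

$$J_{kl}=hd\int_{c(l-1)}^{cl}\phi(k-\tfrac12-t)\,dt+ch(D-d)\,\phi(k-\tfrac12)>0 .$$

Since $\sum_k\phi(k-\frac12-t)=P(|S_0+t|<K)$, inequality (8) shows that every column sum of $J$ exceeds $1$. By the Perron–Frobenius theorem, $J$ has a positive eigenvector $e$ with eigenvalue above $1$.

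Hence there are $\rho>1$ and $\xi_0>0$ with $T(\xi e)\ge\rho\xi e$ for $0\le\xi\le\xi_0$. After one generation the state is at least $\xi e$ for some $\xi>0$. By monotonicity it is eventually always at least $\xi_0e$. ∎

**Proof of Proposition 4.** (i) If $Q\ge0$, apply Lemma 4 to the pair $\pm\delta$, which gives $\Phi(\delta)\le\Phi(0)-Q/2+\varepsilon_dV$. If $Q<0$, use $\Phi(\delta)\le\Phi(0)$. In both cases (5) gives the claim.

(ii) Take $u=0$ and $c=1/(2hD)$ in Lemma 5, so that $c^2d=1/(4a^2)<1$. Fix the positions at the resulting $\nu$. Then $\Phi(0)=V$, and

$$G=cdv+a\sqrt d=\sqrt d\,v\Big(\frac1{2a}+a\Big(1-\frac1{4a^2}\Big)\Big)\ge\Big(a+\frac1{4a}\Big)V.$$

Subtracting $V$ gives the claim. ∎

**Proof of Proposition 5.** Inequality (6) at $t=0$ gives the first bound. For the second, use (6) at $t=\frac12$, then Lemma 4, then (5):

$$G\ge\frac{\Phi(0)+\Phi(\delta)+aQ}2+\frac Q8-(\varepsilon_d+h)V\ge\frac{\Phi(0)+G}2+\frac Q8-\Big(\varepsilon_d+\frac{3h}2\Big)V .$$

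Rearranging gives the claim. ∎

**Proof of Corollary 1.** Fix weights $p_k\in[-1,1]$, and expand $p_ks(n_k/D)$ to first order around $\nu_k$. The result is a payoff of the form (1), with $b(k,l)=p_ks'(\nu_k)\mathbf 1\{k=l\}/D$. Whatever occupation is chosen, the remainder is at most $\frac M2\sum_l(n_l/D-\nu_l)^2$ in absolute value. The mean of this bound is at most $\frac M2(1/D+h^2)\le M/D$, because $h^2D=a^2d/D\le1$. Moreover

$$V\le(M/D)\,E\|N-d\nu\|_2\le M\sqrt d/D.$$

(i) Take $p_k=U(w_k)/\max_lU(w_l)$. Then (6), and hence (7), holds with an extra error $2M/D$. Therefore $\frac38(1-a)^2Q\le4M\varepsilon_d\sqrt d/D$. Substitute $Q=(\sqrt d/D)\sum_kp_ks'(\nu_k)\delta_k^2$.

(ii) Let $\mathcal L$ be the set of employment vectors of integrated allocations with distribution $\nu$. It is convex, since such allocations can be mixed. By Proposition 4(i), for all weights $p$,

$$p\cdot L-\sup_{L'\in\mathcal L}p\cdot L'\le(\varepsilon_d+h)V+2M/D\le\tfrac52M\varepsilon_d\sqrt d/D .$$

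By the separation theorem, the supremum of the left side over $p\in[-1,1]^{\dim L}$ is the $\ell^1$ distance from $L$ to $\mathcal L$. ∎

**Proof of Proposition 6.** Put $r=\sqrt{(1-\pi)/\pi}$. Code Greens as $C=r$ and Reds as $C=-1/r$. Since $EC=0$ and $EC^2=1$, identity (2) is unchanged. Plans and $\Phi$ are defined as before, with this law of $C$.

(i) Every imbalance now satisfies $|\zeta|\le r\nu$ and $|C\zeta|\le r^2\nu$. So Lemma 1 holds with loss $gr^2V$ when $gr^2\le1$: thin with $gr^2$ in place of $g$, and add points with intensity $gd(r^2\nu\pm C\zeta)$. Lemma 2 applies to $\zeta/r$ and $\zeta'/r$. Relations (5) and (6) hold with error $r^2hV$.

To replace Proposition 1 we use a standard contraction argument for mutual information (compare Gu and Polyanskiy 2023). Consider a color-blind economy with $d$ expected contacts and homophily $g$. Let $q(y)$ be the Green share of occupation $y$ in generation $n$. The mutual information between color and occupation is $I_n=\int k(q(y))\,\nu(dy)$, where

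$$k(q)=q\log\frac q\pi+(1-q)\log\frac{1-q}{1-\pi}.$$

A worker with a contact in $y$ is Green with probability $\pi+g(q(y)-\pi)$. Her contacts are independent given her color, so

$$I_{n+1}\le d\int k\big(\pi+g(q(y)-\pi)\big)\,\nu(dy).$$

We have $k''(x)=1/(x(1-x))$. By concavity, $x(1-x)\ge(1-g)\pi(1-\pi)$ between $\pi$ and $\pi+g(q-\pi)$. This gives the first of the following inequalities. The second is the refined Pinsker inequality of Ordentlich and Weinberger (2005):

$$k\big(\pi+g(q-\pi)\big)\le\frac{g^2(q-\pi)^2}{2(1-g)\pi(1-\pi)},\qquad k(q)\ge\frac{(q-\pi)^2}{1-2\pi}\log\frac{1-\pi}\pi .$$

Hence $I_{n+1}\le dg^2I_n/((1-g)a_\pi^2)$. Since $\zeta_n$ has density $(q-\pi)/\sqrt{\pi(1-\pi)}$, we also get $\|\zeta_n\|^2\le2I_n/a_\pi^2$.

Fix $\theta\in(2a,a_\pi)$, and run the construction of Lemma 3 with $g=\theta/\sqrt d$. For large $d$, $I_n$ falls geometrically at a rate bounded away from $1$. So $d\|\zeta_n\|\le1$ after $O(\log d)$ steps. The argument for (4), followed by an independent redraw of color, gives

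$$\Phi(\delta)+\tfrac12\theta Q\le\Phi(0)+O(\log d/\sqrt d)\,V,$$

with constants that depend only on $\theta$ and $\pi$. Together with $\Phi(\delta)\le\Phi(0)$ and (5), this yields

$$W-W^\circ(\nu)\le-(\theta/2-a)\max\{Q,0\}+O(\log d/\sqrt d)\,V.$$

This proves the first claim. In equilibrium the left side is at least $-r^2hV$ by (6), which proves the second.

(ii) We may assume $\Delta_0>1/\kappa$. Let $u=0$. There is a niche occupation with $\pi$ positions and one other occupation. Let $b=1$ if both occupations are the niche, and $b=0$ otherwise.

In a state with Duncan index $\Delta\in[0,1]$ in favor of the Greens, the niche holds the share $\pi+(1-\pi)\Delta$ of Greens and the share $\pi(1-\Delta)$ of Reds. Let a worker's score be her expected number of niche contacts given $(C,N)$. Market-clearing wages give the niche to the highest scores, with ties settled by lottery. As in Proposition 3(ii), the next index $T\Delta$ is increasing in $\Delta$.

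Let $\Delta=\Delta_0$. Subtract the Reds' mean from the scores and divide by $\sqrt{d\pi}$. As $d\to\infty$, Red scores converge in law to a standard normal. Green scores converge to a normal with variance $1$ and mean $a\Delta_0/\sqrt\pi$.

Let $t_0$ be the point with standard normal tail probability $\pi(1-\Delta_0)/2$. As $\pi\to0$,

$$t_0\sim\sqrt{2\log(1/\pi)},\qquad a\Delta_0/\sqrt\pi\sim\kappa\Delta_0\sqrt{2\log(1/\pi)} .$$

So for small $\pi$ and then large $d$, the share of Reds above $t_0$ is less than $\pi(1-\Delta_0)$, and the share of Greens above $t_0$ exceeds $\pi+(1-\pi)\Delta_0$. On whichever side of $t_0$ the market cutoff lies, $T\Delta_0>\Delta_0$. By Tarski's theorem, $T$ has a fixed point in $[\Delta_0,1]$, and this is an equilibrium.

Under complete segregation, $G=a\sqrt d\,\pi(1-\pi)$, while $\Phi(0)=V$. Let $Y$ be standard normal, with upper $\pi$-quantile $z_\pi$. The central limit theorem and uniform integrability give

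$$V/\sqrt d\to\sqrt\pi\,E[Y;Y>z_\pi]\le\pi\sqrt{2\pi\log(1/\pi)} .$$

The limit of $G/V$ is therefore at least $\kappa a_\pi(1-\pi)/\sqrt{2\pi\log(1/\pi)}$, which tends to $\kappa$ as $\pi\to0$. ∎
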